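\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Discriminant complements of simple singularities]{An elementary enumeration of components of discriminant complements of simple real singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.A.~Vassiliev counted the components of complements of discriminants of simple real function singularities and showed that they are distinguished by the topology of the corresponding plane curves. An elementary proof of both theorems is given. The case $D_\mu$ is settled by completing a square, and one blow-up reduces $E_6$, $E_7$, $E_8$ to $A_5$, $D_6^-$, $E_7$. No computer calculation, spectral sequence or reflection group is used.
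\end{abstract}

\maketitle

\section{Introduction}

Let $f_\lambda$, $\lambda\in\R^\mu$, be a versal deformation of a real function singularity $f=f_0$. Its {\em real discriminant} $\Sigma$ consists of those $\lambda$ for which the real zero set $Z(\lambda)=f_\lambda^{-1}(0)$ contains a critical point of $f_\lambda$. Such points will be called {\em singular points} of $Z(\lambda)$. We study the components into which $\Sigma$ cuts a neighbourhood of the origin when $f$ is a simple singularity.

The set of these components depends neither on the choice of coordinates and of the versal deformation, nor on adding a non-degenerate quadratic form in new variables, see \cite{AVGZ}. Hence we may take $f$ from Table \ref{t1} and use the deformations
\begin{eqnarray}
A_\mu & & f+\lambda_1+\lambda_2x+\dots+\lambda_\mu x^{\mu-1} \label{avd}\\
D_\mu & & f+\lambda_1+\lambda_2x+\lambda_3y+\lambda_4y^2+\dots+\lambda_\mu y^{\mu-2} \label{dvd}\\
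E_6 & & f+\lambda_1+\lambda_2x+\lambda_3y+\lambda_4xy+\lambda_5y^2+\lambda_6xy^2 \label{e6vd}\\
E_7 & & f+\lambda_1+\lambda_2x+\lambda_3y+\lambda_4xy+\lambda_5y^2+\lambda_6y^3+\lambda_7y^4 \label{e7vd}\\
E_8 & & f+\lambda_1+\lambda_2x+\lambda_3y+\lambda_4xy+\lambda_5y^2+\lambda_6xy^2+\lambda_7y^3+\lambda_8xy^3. \label{e8vd}
\end{eqnarray}

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|}
\hline
Class & Normal form & Number of components\\
\hline
$A_\mu$, \ $\mu\ge1$ & $\pm x^{\mu+1}\pm y^2$ & $\lfloor(\mu+3)/2\rfloor$\\
$D_{2k}^-$, \ $k\ge2$ & $x^2y-y^{2k-1}$ & $(k+1)(k+2)/2+1$\\
$D_{2k}^+$, \ $k\ge2$ & $x^2y+y^{2k-1}$ & $k(k+1)/2$\\
$\pm D_{2k-1}$, \ $k\ge3$ & $\pm(x^2y+y^{2k-2})$ & $k(k+1)/2$\\
$\pm E_6$ & $x^3\pm y^4$ & 5\\
$E_7$ & $x^3+xy^3$ & 10\\
$E_8$ & $x^3+y^5$ & 10\\
\hline
\end{tabular}
\end{center}
\caption{Simple real singularities}
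\label{t1}
\end{table}

\begin{theorem}[Vassiliev \cite{V}]
\label{mthm}
For every simple real singularity, the complement of the discriminant of a versal deformation has the number of local components given in Table \ref{t1}.
\end{theorem}

(The arXiv text of \cite{V} prints the exponent $2k$ in the normal form of $D_{2k-1}$; the Milnor number $2k-1$ requires $2k-2$.)

The components are distinguished by the {\em sets of lower values} $W(\lambda)=\{f_\lambda\le0\}\subset\R^2$. Far from the origin, $W(\lambda)$ follows the sectors in which $f<0$; they are called its {\em asymptotic sectors}.

\begin{definition}[see \cite{V}]
Sets $W(\lambda)$ and $W(\lambda')$ have the same {\em topological type} if some orientation preserving diffeomorphism of $\R^2$ takes the first to the second and sends each asymptotic sector to itself.
\end{definition}

\begin{theorem}[Vassiliev \cite{V}]
\label{mthm2}
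For each of the deformations {\rm(\ref{avd})--(\ref{e8vd})}, two points $\lambda,\lambda'\notin\Sigma$ lie in one component of $\R^\mu\setminus\Sigma$ if and only if $W(\lambda)$ and $W(\lambda')$ have the same topological type.
\end{theorem}

\begin{remark}
E.~Looijenga \cite{Lo} identified these components with certain conjugacy classes of involutions normalizing a Weyl group. The topological types were listed by O.~Viro \cite{Viro}, and the case $\mu\le6$ is covered by V.~Sedykh \cite{Sed}; see \cite[\S1.4]{V2} for this history. The proof in \cite{V} treats $D_\mu$ by the spectral sequence of a simplicial resolution of $\Sigma$. For $E_\mu$ it combines a computer enumeration of virtual morsifications ($51468$ of them for $E_8$) with Looijenga's theorems. We use none of these results. Two objects are shared with \cite{V}: the discriminant of the polynomial (\ref{dvd}) with respect to $x$, and the Euler characteristic of $W(\lambda)$.
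\end{remark}

The case $A_\mu$ is well known. Here $f_\lambda=\pm(y^2-P(x))$, and $\lambda\notin\Sigma$ means that all real roots of $P$ are simple. Their number is then locally constant and can be any of $\mu+1,\mu-1,\dots$, which gives $\lfloor(\mu+3)/2\rfloor$ values. Polynomials with a given leading term and a given number of real roots, all simple, form a connected set: both the increasing sequence of these roots and the monic factor without real roots range over convex sets. A shift of $x$ retracts this set to its intersection with the family (\ref{avd}). Finally, the number of real roots is determined by the number of components of $\{y^2<P(x)\}$, which is the interior or the complement of $W(\lambda)$. This proves both theorems for $A_\mu$.

The maps $f_\lambda\mapsto-f_\lambda$ and $f_\lambda(x,y)\mapsto-f_\lambda(-x,y)$ reduce $-D_{2k-1}$ and $-E_6$ to $+D_{2k-1}$ and $+E_6$, so we omit the former two classes. In \S\ref{stand} we collect the general facts that we need, and in \S\ref{types} we list the components. The proofs are in \S\ref{cased} for $D_\mu$ and in \S\ref{casee} for $E_\mu$. In the latter case we first count the walls between components. They are parameterized by the components of a singularity with Milnor number $\mu-1$, and a connected graph with few edges has few vertices.

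\begin{remark}
The idea of studying walls by projecting from a singular point goes back to F.~Klein's work on cubic surfaces \cite{Klein}. We follow the form given to it by S.~Finashin and V.~Kharlamov \cite[\S2.1]{FK} for cubic hypersurfaces, where cuspidal points are included in the walls; our Lemma \ref{blow} is an analogue of their Lemma 2.2. The passage from $E_6,E_7,E_8$ to $A_5,D_6,E_7$ is familiar as the first step in the resolution of these singularities. Here it is applied to all singular members of the versal family at once.
\end{remark}

\section{Standard facts}
\label{stand}

\subsection{Behaviour at infinity}
\label{infty}
Each normal form satisfies $f\circ T_t=t^df$, where $T_t(x,y)=(t^{w_1}x,t^{w_2}y)$, $t>0$, with suitable positive weights, and all monomials added in (\ref{avd})--(\ref{e8vd}) have weight less than $d$. So the action $f_\lambda\mapsto t^{-d}f_\lambda\circ T_t$ multiplies every $\lambda_i$ by a negative power of $t$. It preserves $\Sigma$. Hence the local components of the complement of $\Sigma$ correspond bijectively to the components of $\R^\mu\setminus\Sigma$.

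The curve $Z(0)\setminus\{0\}$ is non-singular and consists of finitely many orbits of $T_t$, which cross the unit circle $S^1$ transversally. Therefore, for $\lambda$ in a bounded set and all large $t$, the curve $Z(\lambda)$ crosses the ellipse $T_t(S^1)$ transversally, once near each of these orbits. This identifies the {\em ends} of all the curves $Z(\lambda)$, and shows that singular points cannot escape to infinity. Thus $\Sigma$ is closed, and by Ehresmann's lemma {\em the topological type is constant on each component of $\R^\mu\setminus\Sigma$}. The set $\Sigma$ is semialgebraic, and its dimension is less than $\mu$ because a polynomial has finitely many critical values.

\subsection{Simplest points of the discriminant}
\label{local}
A critical point in the plane has type $A_1$ (is Morse) if its quadratic part is non-degenerate. It has type $A_2$ if the quadratic part has rank one and the cubic part is non-zero on its kernel. By the versality theorem \cite[\S8]{AVGZ}, a deformation is versal if its initial velocities span the local algebra. Each family (\ref{e6vd})--(\ref{e8vd}) contains the monomials $1,x,y$, so it is versal at every $A_1$ or $A_2$ point of each of its members. For these families we thus have the following local pictures.

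(a) If $Z(\lambda)$ has exactly one singular point, of type $A_1$ or $A_2$, then near $\lambda$ the set $\Sigma$ is ambient diffeomorphic to a hyperplane or to a cylinder over a semicubical parabola. In both cases it is a topological hypersurface with two local sides.

(b) If $Z(\lambda)$ has exactly two singular points, both Morse, then the two critical values can be varied independently by adding affine functions. So near $\lambda$ the set $\Sigma$ is a pair of transversal hypersurfaces, and the signs of these two values distinguish the four quadrants of its complement.

\subsection{Euler characteristic}
For a polynomial $g$ on $\R^2$, denote by $\chi(g)$ the Euler characteristic of $\{g<0\}$. For an open semialgebraic subset of the plane it equals the Euler characteristic with compact supports. We can therefore compute it additively: an open disc counts $1$, an open interval $-1$, and a circle $0$. If $\lambda\notin\Sigma$, then $\chi(f_\lambda)$ is the Euler characteristic of $W(\lambda)$.

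Suppose that the zero set of $g=f_\lambda$ has only one singular point, a Morse point of index $i$. By \S\ref{infty} Morse theory applies to $g$, and for small $\varepsilon>0$ it gives
\begin{equation}
\label{morse}
\chi(g+\varepsilon)=\chi(g),\qquad \chi(g-\varepsilon)=\chi(g)+(-1)^i .
\end{equation}

\section{Lists of components and their topological types}
\label{types}

For $\lambda\notin\Sigma$ the curve $Z(\lambda)$ consists of {\em ovals} (compact components) and {\em arcs}. An oval is {\em negative} or {\em positive} according to the sign of $f_\lambda$ on its inner side. Let $m$ and $p$ be the numbers of negative and positive ovals, and $\omega$ the number of unbounded components of $W(\lambda)$. Then
\begin{equation}
\label{chi}
\chi(f_\lambda)=\omega+m-p .
\end{equation}
The topological type determines $\omega,m,p$. It also determines which ends are joined by arcs, since each end bounds a definite asymptotic sector on a definite side.

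\subsection{Singularities $D_\mu$}
Write the polynomial (\ref{dvd}) as $f_\lambda=x^2y+2cx+h(y)$ and put
$$P(y)=c^2-yh(y).$$
For $\lambda\notin\Sigma$ with $c\ne0$, let $a$ and $b$ be the numbers of negative and positive roots of $P$. The {\em label} of $\lambda$ is the pair $(a,b)$, together with the sign of $c$ if $a=b=0$.

\begin{proposition}
\label{dprop}
The labels that occur are exactly those in which $a+b\le\mu$ and $(a,b)$ is {\rm(}even, even{\rm)} for $D_{2k}^-$, {\rm(}odd, odd{\rm)} for $D_{2k}^+$, and {\rm(}even, odd{\rm)} for $+D_{2k-1}$. Points with equal labels lie in one component of $\R^\mu\setminus\Sigma$. Points with different labels have different topological types.
\end{proposition}

Every component is open, so it contains points with $c\ne0$. The inequality $a+b\le\mu$ means $\lfloor a/2\rfloor+\lfloor b/2\rfloor\le k$ in the first case and $\lfloor a/2\rfloor+\lfloor b/2\rfloor\le k-1$ in the other two. This gives $(k+1)(k+2)/2+1$ and $k(k+1)/2$ labels respectively. Hence Proposition \ref{dprop} implies both theorems for $D_\mu$.

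\subsection{Singularities $E_\mu$}
The following list is not needed for Theorems \ref{mthm} and \ref{mthm2}, but comes out of their proof.

\begin{proposition}
\label{eprop}
The components of $\R^\mu\setminus\Sigma$ correspond bijectively to the following data.
\begin{center}
\begin{tabular}{lll}
$+E_6:$ & $\omega=1,$ & $(m,p)=(0,0),\ (1,0),\ (2,0),\ (3,0),\ (0,1);$\\
$E_7:$ & $\omega=2,$ & $(m,p)=(0,0),\ (1,0),\ (2,0),\ (3,0),\ (0,1),$\\
 & $\omega=1,$ & $(m,p)=(0,0),\ (0,1),\ (0,2),\ (0,3),\ (1,0);$\\
$E_8:$ & $\omega=1,$ & $(m,p)=(0,0),\ (1,1),\ (j,0),\ (0,j),\quad 1\le j\le4.$
\end{tabular}
\end{center}
\end{proposition}

\section{Case of $D_\mu$ singularities}
\label{cased}

We prove Proposition \ref{dprop}. The map $\lambda\mapsto(P,c)$ identifies $\R^\mu$ with the space of pairs such that $P(0)=c^2$ and $P$ has leading term $y^\mu$ (for $D_{2k}^-$) or $-y^\mu$ (in the other two cases). Everything follows from the identity
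\begin{equation}
\label{square}
y\,f_\lambda(x,y)=w^2-P(y),\qquad w=xy+c .
\end{equation}

\subsection{Equal labels}
Off the line $y=0$ the functions $w,y$ are coordinates, so the singular points of $Z(\lambda)$ there correspond to the non-zero multiple real roots of $P$. A singular point on this line requires $c=h(0)=0$, which is also the condition for $0$ to be a multiple root of $P$. So, unless $c=h(0)=0$, we have $\lambda\notin\Sigma$ if and only if all real roots of $P$ are simple.

For $c\ne0$ the only restrictions on $(a,b)$ are $a+b\le\mu$, $a+b\equiv\mu\pmod 2$, and $P(0)>0$. The last one says that $(-1)^b$ is the leading coefficient of $P$. These are the restrictions stated in Proposition \ref{dprop}.

The points with given $a$, $b$ and sign of $c$ form a connected set, because the sequence of real roots of $P$ and its monic factor without real roots range over convex sets, and $c=\pm\sqrt{P(0)}$. If $a+b>0$, move a root adjacent to $0$ until it reaches $0$. The two paths $(P,\pm\sqrt{P(0)})$ then meet at a point with $h(0)=-P'(0)\ne0$, which is not in $\Sigma$. Thus equal labels give the same component.

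\subsection{Different labels}
Let $\lambda\notin\Sigma$ and $c\ne0$. The map $(x,y)\mapsto(w,y)$ is a homeomorphism of $Z(\lambda)$ onto the curve $w^2=P(y)$ punctured at $(-c,0)$. Its inverse is $x=(w-c)/y$, which equals $-h(y)/(w+c)$ near $(c,0)$. The puncture gives the two ends going along the line $y=0$; on all other ends $|y|\to\infty$.

Hence the ovals correspond to the bounded intervals of $\{P\ge0\}$ not containing $0$. By (\ref{square}) an oval is negative if it lies in $\{y>0\}$ and positive otherwise. If $b>0$, then $m=\lfloor(b-1)/2\rfloor$, and this determines $b$ since its parity is known. The case $b=0$ is the only one in which there are two ends with $y\to+\infty$ lying on different arcs. Indeed, for odd $b$ there are no such ends, and for even $b>0$ they are joined over the last interval of $\{P\ge0\}$. For $b=0$ they are separated by the puncture if $a>0$, and lie on the two disjoint graphs $w=\pm\sqrt P$ if $a=0$. So the topological type determines $b$, and in the same way $a$.

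If $a=b=0$, the only arc going from $y=-\infty$ to $y=+\infty$ is the unpunctured graph $w=\operatorname{sign}(c)\sqrt P$. On its end with $y\to+\infty$ the sign of $x$ equals that of $c$. So this sign is also determined by the topological type, and Proposition \ref{dprop} is proved. \hfill$\Box$

\begin{corollary}
\label{start}
For the singularity $y^2-x^6$ of class $A_5$ there are $4$ components, and $\chi$ takes the values $1,\dots,4$ on them. For $D_6^-$ there are $11$ components, and $\chi$ takes the values $-1,\dots,5$.
\end{corollary}

\begin{proof}
For $A_5$ the set $\{y^2<P(x)\}$ consists of $1$, $2$, $3$ or $4$ open discs. For $D_6^-$ we cut $\{f_\lambda<0\}$, $c\ne0$, along the line $y=0$ and use (\ref{square}). The part with $y>0$ consists of $b/2+1$ open discs. The part with $y=0$ is an open ray. The part with $y<0$ is an open half-plane from which $a/2+1$ open discs, two open arcs and some ovals are removed. Hence
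$$\chi(f_\lambda)=(b/2+1)-1+(2-a/2)=2+(b-a)/2,$$
where $a$ and $b$ are even and $a+b\le6$.
\end{proof}

\section{Case of $E_\mu$ singularities}
\label{casee}

Denote by $\Sigma^\circ$ the set of $\lambda$ such that $Z(\lambda)$ has exactly one singular point, and this point has type $A_1$ or $A_2$.

\begin{definition}
The {\em adjacency graph} $\Gamma$ has the components of $\R^\mu\setminus\Sigma$ as vertices and the components of $\Sigma^\circ$ as edges. An edge joins the vertices lying on its two local sides.
\end{definition}

By \S\ref{local}(a) this unordered pair of vertices is locally constant along $\Sigma^\circ$, so $\Gamma$ is well defined. A priori it may have loops and multiple edges.

\subsection{Blowing up a singular point}
To a pair $(\lambda,X)$, where $X$ is a singular point of $Z(\lambda)$, assign the polynomial $g(x,y)=f_\lambda(X+(x,y))$. The families (\ref{e6vd})--(\ref{e8vd}) contain all monomials of weight less than that of $f$, except for $x^2y$, $x^2$ and, respectively, $y^3$, $xy^2$, $y^4$. A translation does not produce $x^2y$, and there is a unique translation giving prescribed coefficients to the other two missing monomials. So the pairs $(\lambda,X)$ correspond bijectively to the polynomials
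\begin{equation}
\label{g}
g=(\alpha x^2+\beta xy+\gamma y^2)+(x^3+\delta xy^2+\eta y^3)+R,
\end{equation}
where
$$R=y^4\ \ (E_6),\qquad R=xy^3+sy^4\ \ (E_7),\qquad R=y^5+3rxy^3+3sy^4\ \ (E_8),$$
and all $\mu-1$ coefficients are arbitrary. Blow up the origin, that is, put
\begin{equation}
\label{gt}
\tilde g(u,y)=y^{-2}g(uy,y)=Q(u)+C(u)\,y+y^{-2}R(uy,y).
\end{equation}
Here $Q=\alpha u^2+\beta u+\gamma$, $C=u^3+\delta u+\eta$, and the last summand is divisible by $y^2$.

For $E_6$, $E_7$, $E_8$ let $f'$ be, respectively, the singularity $y^2-x^6$ of class $A_5$, the singularity $D_6^-$, and the singularity $E_7$. Let $f'_\nu$, $\nu\in\R^{\mu-1}$, be its deformation (\ref{avd}), (\ref{dvd}) or (\ref{e7vd}), and $\Sigma'$ its discriminant.

\begin{lemma}
\label{param}
There is a bijection $g\leftrightarrow\nu$ between the polynomials {\rm(\ref{g})} and the points of $\R^{\mu-1}$, polynomial in both directions, such that a polynomial change of coordinates in $\R^2$ turns $\tilde g$ into a positive multiple of $f'_\nu$.
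\end{lemma}

\begin{proof}
$E_6$. Put $v=2y+C(u)$. Then
$$4\tilde g=v^2-(C^2-4Q),\qquad C^2-4Q=u^6+2\delta u^4+2\eta u^3+\cdots .$$
Every monic sextic without the term $u^5$ is obtained exactly once: its coefficients at $u^4$ and $u^3$ determine $C$, and the other three determine $Q$.

$E_7$. Put $t=u+s$. As $(s,\delta,\eta)$ runs over $\R^3$, $C$ runs once over all monic cubics in $t$. Write $C=tB(t)+c$, where $B$ is a monic quadratic polynomial, and put $v=2y+B$. Then
$$4\tilde g=v^2t+2cv+(4Q-2cB-tB^2).$$
For each $c$, every quintic with leading term $-t^5$ is obtained in the brackets exactly once: its coefficients at $t^4$ and $t^3$ determine $B$, and the other three determine $Q$.

$E_8$. Put $L=ru+s$, $v=y+L$ and $t=u-r^2$. Then
$$\tilde g=v^3+Gv+H,\qquad G=C-3L^2,\quad H=Q-LG-L^3,$$
where $G=t^3+G_1t+G_0$ and $H=H_4t^4+\dots+H_0$. This is the form (\ref{e7vd}). Conversely, let such $G$ and $H$ be given. The condition $\deg(H+LG+L^3)\le2$ has the unique linear solution $L=rt-H_3-r^3$, where $r=-H_4$. Then $u=t+r^2$, $Q=H+LG+L^3$, and $C=G+3L^2$ is a monic cubic without the term $u^2$, as required.
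\end{proof}

Composing $\nu\mapsto g\mapsto(\lambda,X)\mapsto\lambda$, we get a polynomial map $\pi:\R^{\mu-1}\to\R^\mu$ with image $\Sigma$.

\begin{lemma}
\label{blow}
$\pi(\nu)\in\Sigma^\circ$ if and only if $\nu\notin\Sigma'$.
\end{lemma}

\begin{proof}
Off the line $y=0$, the map $(u,y)\mapsto(uy,y)$ is a diffeomorphism and matches the singular points of the curves $\tilde g=0$ and $g=0$. On this line the second curve is singular only at the origin, since $g(x,0)=x^2(x+\alpha)$. By (\ref{gt}) the first curve is singular at $(u,0)$ exactly when $u$ is a root of $C$ and a multiple root of $Q$. We must check that there is no such real $u$ if and only if the origin has type $A_1$ or $A_2$.

The quadratic and cubic parts of $g$ are $y^2Q(x/y)$ and $y^3C(x/y)$. If the quadratic part has rank two, then $Q$ has no multiple root. If it has rank one, then such $u$ exists exactly when the cubic part vanishes on its kernel (note that the cubic part does not vanish on the line $y=0$). If it is zero, any real root of the cubic $C$ will do.
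\end{proof}

\begin{corollary}
\label{graph}
The graph $\Gamma$ is connected, and the number of its edges is at most the number of components of $\R^{\mu-1}\setminus\Sigma'$.
\end{corollary}

\begin{proof}
The bound holds because $\Sigma^\circ=\pi(\R^{\mu-1}\setminus\Sigma')$. The set $\Sigma\setminus\Sigma^\circ=\pi(\Sigma')$ is semialgebraic of dimension at most $\mu-2$. So any two points of $\R^\mu\setminus\Sigma$ can be joined by a path avoiding it, and by \S\ref{local}(a) this path yields a path in $\Gamma$.
\end{proof}

\subsection{Realization}
The same blow-up supplies all the values of $\chi$ that we need.

\begin{lemma}
\label{euler}
If $\chi(f'_\nu)=j$ on some component of $\R^{\mu-1}\setminus\Sigma'$, then $\Gamma$ has an edge joining vertices with $\chi=j$ and $\chi=j-1$.
\end{lemma}

\begin{proof}
The component is open, so we can choose $\nu$ in it with $\alpha\ne0$ and $\beta^2\ne4\alpha\gamma$. By Lemma \ref{param}, $\chi(\tilde g)=j$. Off the line $y=0$ the sets $\{g<0\}$ and $\{\tilde g<0\}$ are homeomorphic. On this line they are $\{x^2(x+\alpha)<0\}$ and $\{Q<0\}$. Let $I$ and $\tilde I$ be the numbers of intervals in these two sets, so that $\chi(g)=j-I+\tilde I$. Formula (\ref{morse}) gives the following values on the two sides of $\Sigma^\circ$ at $\pi(\nu)$.
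\begin{center}
\begin{tabular}{l|cc|cc}
The origin is a & $I$ & $\tilde I$ & $\chi(g+\varepsilon)$ & $\chi(g-\varepsilon)$\\
\hline
minimum & 1 & 0 & $j-1$ & $j$\\
maximum & 2 & 1 & $j-1$ & $j$\\
saddle, $\alpha>0$ & 1 & 1 & $j$ & $j-1$\\
saddle, $\alpha<0$ & 2 & 2 & $j$ & $j-1$
\end{tabular}
\end{center}
In every case they are $j$ and $j-1$.
\end{proof}

Three explicit polynomials provide the rest. Denote by $b_1$ the first Betti number of $\Gamma$.

\begin{lemma}
\label{squares}
For $E_7$ we have $b_1\ge2$, and two values of $\chi$ are each taken by at least two topological types. For $E_8$ we have $b_1\ge1$, and some value of $\chi$ is taken by at least two topological types.
\end{lemma}

\begin{proof}
If the four quadrants at a point described in \S\ref{local}(b) have four different topological types, then they give a cycle of length four in $\Gamma$.

$E_7$. The two polynomials
$$(x\pm1)(x^2+y^2+y^3)$$
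have the form (\ref{g}), so they are translates of members of (\ref{e7vd}). The zero set of each consists of the line $x=\mp1$, the smooth arc $\{x^2=-y^2(y+1),\ y\le-1\}$, which crosses this line once and transversally, and the origin. The origin is a Morse minimum for the upper sign and a Morse maximum for the lower one. The two smoothings of the crossing give $\omega=1$ and $\omega=2$. The origin either disappears or becomes an oval. So the triples $(\omega,m,p)$ in the quadrants are
\begin{gather*}
(1,0,0),\ (2,0,0),\ (2,1,0),\ (1,1,0)\quad\text{for the upper sign},\\
(1,0,0),\ (2,0,0),\ (2,0,1),\ (1,0,1)\quad\text{for the lower sign}.
\end{gather*}
We get two different non-zero elements of $H_1(\Gamma,\Z_2)$, hence $b_1\ge2$. By (\ref{chi}), $\chi=2$ for $(2,0,0)$ and $(1,1,0)$, and $\chi=1$ for $(1,0,0)$ and $(2,0,1)$.

$E_8$. Consider the odd polynomial
$$x^3+y^5-3xy^2+y .$$
Its derivative in $x$ vanishes on the lines $x=\pm y$, where the polynomial equals $y(y^2\mp1)^2$. The origin is not a critical point, so the only singular points of the zero set are $\pm(1,1)$. The Hessian matrix at $(1,1)$ is $\left(\begin{smallmatrix}6&-6\\-6&14\end{smallmatrix}\right)$, so these points are a Morse minimum and a Morse maximum. In the four quadrants they produce no oval, a negative oval, ovals of both signs, and a positive oval, while the rest of the curve changes by an isotopy. These four types are different, and the first and third have equal $\chi$.
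\end{proof}

\subsection{Counting the components}

\begin{proof}[Proof of Theorems \ref{mthm} and \ref{mthm2} for $E_\mu$]
Let $\tau$ be the number of topological types, $N$ the number of components of $\R^\mu\setminus\Sigma$, and $e$ the number of edges of $\Gamma$. The type is constant on components and $\Gamma$ is connected, hence
$$\tau\le N=e+1-b_1 .$$
We bound $e$ by Corollary \ref{graph}, and $\tau$ and $b_1$ by Lemmas \ref{euler} and \ref{squares}. The data on $A_5$ and $D_6^-$ are in Corollary \ref{start}.

For $E_6$, the case $A_5$ gives $e\le4$ and the five values $0,\dots,4$ of $\chi$. So
$$5\le\tau\le N\le4+1.$$
For $E_7$, the case $D_6^-$ gives $e\le11$ and the eight values $-2,\dots,5$. So
$$8+2\le\tau\le N\le11+1-2.$$
For $E_8$, the case $E_7$ just settled gives $e\le10$ and the nine values $-3,\dots,5$. So
$$9+1\le\tau\le N\le10+1-1.$$
Thus $N=5,10,10$, which is Theorem \ref{mthm}, and $\tau=N$, which is Theorem \ref{mthm2}.
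\end{proof}

\begin{proof}[Proof of Proposition \ref{eprop}]
Since all the inequalities above are equalities, $\chi$ takes only the listed values, and each on a single vertex, apart from the repetitions found in Lemma \ref{squares}. The curves $x^3+y^4+1=0$ and $x^3+y^5+1=0$ have no ovals. This identifies the vertex with $\chi=1$ for $E_6$. It also shows that the cycle found for $E_8$ consists of the vertices with $(m,p)=(0,0),(1,0),(1,1),(0,1)$. For $E_7$, the six vertices with $0\le\chi\le3$ were identified in the proof of Lemma \ref{squares}.

The other vertices are reached from these along the edges of Lemma \ref{euler}. Each step is a Morse surgery, which changes $m+p$ by at most one. Let $\omega_0$ be the number of asymptotic sectors ($2$ for $E_7$ and $1$ otherwise). Then a remaining vertex with $\chi=\omega_0+j$ or $\chi=1-j$, $j>0$, has at most $j$ ovals. Since $1\le\omega\le\omega_0$, formula (\ref{chi}) forces $(\omega,m,p)=(\omega_0,j,0)$ in the first case and $(1,0,j)$ in the second.
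\end{proof}

\end{document}
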